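# A short proof of the Thomas–Fermi limit for a fast rotating Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Rougerie proved that the energy and density of a fast rotating two-dimensional condensate are described by a Thomas–Fermi functional with a renormalized coupling constant. We give a short proof in the full range of parameters, including the existence of the limits that define this constant. Beyond elementary analysis, we use only the spectrum of the Landau Hamiltonian and the kernel of its lowest spectral projection. No Euler–Lagrange equation appears.

## 1. The theorem

Identify $x=(x_1,x_2)\in\mathbb R^2$ with $z=x_1+ix_2$. Put $x^\perp=(-x_2,x_1)$ and $D=-i\nabla-x^\perp$. For $0<\Omega<1$ and $G>0$, the Gross–Pitaevskii energy is
$$
\mathcal E_\Omega[u]=\frac12\int_{\mathbb R^2}\Big(|Du|^2+G|u|^4+\frac{1-\Omega^2}{\Omega^2}|x|^2|u|^2\Big).
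$$
Its finite-energy space is $\Sigma=\{u\in H^1(\mathbb R^2):|x|u\in L^2\}$. The lowest Landau level is
$$
\mathcal L=\{e^{-|z|^2/2}F(z):F\text{ entire}\}\cap L^2(\mathbb R^2).
$$
Let $E^{\rm GP}_\Omega$ be the infimum of $\mathcal E_\Omega$ over $u\in\Sigma$ with $\|u\|_2=1$. Let $E^{\rm LLL}_\Omega$ be the infimum under the further constraint $u\in\mathcal L$.

The Abrikosov constant, called $e^{\rm Ab}(1)$ in [NR], is defined through the homogeneous gas. With $K_L=(-L/2,L/2)^2$, set
$$
E(L,\varrho)=\inf\Big\{\frac12\int_{K_L}\big(|Du|^2+G|u|^4\big):u\in H^1(K_L),\ \int_{K_L}|u|^2=\varrho L^2\Big\},
$$
$$
\beta=\frac2G\lim_{\varrho\to0}\lim_{L\to\infty}\frac{L^{-2}E(L,\varrho)-\varrho}{\varrho^2}.\tag{1}
$$
The Thomas–Fermi energy $E^{\rm TF}_\Omega$ is the infimum of
$$
\frac12\int\Big(\beta G\rho^2+\frac{1-\Omega^2}{\Omega^2}|x|^2\rho\Big)
$$
over probability densities $\rho$. Its length and energy scales are
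$$
\ell=\Big(\frac{G}{1-\Omega^2}\Big)^{1/4},\qquad \varepsilon=\big(G(1-\Omega^2)\big)^{1/2}.
$$
The rescaled functional and its minimizer are
$$
\mathcal T(\rho)=\int\big(\beta\rho^2+|x|^2\rho\big),\qquad \rho_*(x)=\frac{(\lambda-|x|^2)_+}{2\beta},\qquad\lambda=2\sqrt{\beta/\pi}.
$$
Indeed, $\int\rho_*=1$, and expanding the square gives, for every probability density $\rho$,
$$
\mathcal T(\rho)-\mathcal T(\rho_*)=\beta\|\rho-\rho_*\|_2^2+\int(|x|^2-\lambda)_+\,\rho.\tag{2}
$$
By scaling, $E_\Omega^{\rm TF}=\varepsilon\,\mathcal T(\rho_*)/(2\Omega)$.

**Theorem.**

**(a)** The limits in (1) exist, $\beta$ does not depend on $G$, and $1\le\beta<\infty$.

**(b)** Let $\#$ be GP or LLL, and let $G=G_\Omega$. Assume that $\ell\to\infty$ as $\Omega\nearrow1$. If $\#={\rm GP}$, assume also that $\varepsilon\to0$. Then
$$
\lim_{\Omega\nearrow1}\frac{E^\#_\Omega-1}{E^{\rm TF}_\Omega}=1.
$$

**(c)** Under the same assumptions, let $u_\Omega$ be admissible for $E_\Omega^\#$, with $\mathcal E_\Omega[u_\Omega]=E^\#_\Omega+o(\varepsilon)$. Then
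$$
\int\ell^2|u_\Omega(\ell x)|^2\varphi(x)\,dx\longrightarrow\int\rho_*\varphi
\qquad\text{for all }\varphi\in L^2+L^\infty.
$$

For $G=(1-\Omega^2)^{-\delta}$, the condition $\ell\to\infty$ means $\delta>-1$, and $\varepsilon\to0$ means $\delta<1$. The theorem therefore contains [NR, Theorem 1.1], which concerns these power laws, exact minimizers, and Lipschitz test functions on balls. The profile in [NR] is also defined as the minimizer of $\mathcal T$; the explicit formula printed there omits the factor 2 in the denominator.

## 2. Earlier work and what is new

Aftalion–Blanc [AB1] and Aftalion–Blanc–Nier [ABN] obtained upper bounds from vortex lattices and conjectured the Thomas–Fermi behaviour. Aftalion and Blanc [AB2] justified the reduction to $\mathcal L$ for fixed $G$.

The theorem is due to Nguyen and Rougerie [NR]. Their proof uses:

- quantitative Dirichlet–Neumann bracketing, which covers $3/5<\delta<1$, and a change of parameters for the remaining range;
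- a problem on magnetic tori, treated with the Fournais–Helffer $L^\infty$ estimate [FH] and uniform bounds on the torus projections;
- an Agmon estimate, and a second $L^\infty$ estimate proved by compactness;
- a Feynman–Hellmann argument for the density.

Di Fratta and Slastikov [DS] recently gave a $\Gamma$-convergence treatment at fixed coupling ($\delta=0$), including weak $L^2$ convergence for almost minimizers. They define the coefficient by a cell problem for Gaussian-weighted holomorphic functions on a square, and later compare it with the thermodynamic formulation. Using the Gaussian minorant of [O], they also identify it with the triangular value $\approx1.1596$; see also Cheng [C]. That identification is not part of the theorem above, and we neither use nor reprove it.

In both [NR] and [DS], the working characterization of the constant involves functions that satisfy the lowest-Landau-level equation exactly. A Gross–Pitaevskii state does not satisfy it, so it is not a competitor in those cell problems. A separate argument is also needed to connect the cell problem with (1).

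**The contribution of this paper is a simpler proof.** It rests on two observations.

1. *One cell problem suffices.* We penalize the equation instead of imposing it, and minimize over Dirichlet squares of all sizes. The resulting function $b(k)$ is the inner limit in (1). Every cut-off state is a competitor, so the lower bound takes a few lines and treats GP and LLL together.

2. *Monotonicity replaces the elliptic estimates.* Truncation gives almost optimal cell states with the crude bound $|w|^2\le k$. Since $b$ is monotone and bounded, $b(k)-b(k/2)\to0$. This forces the mean square defect in the equation to be $o(1/k)$. The product of these two bounds tends to zero, and this product controls the $L^4$ error in projecting onto $\mathcal L$.

None of the ingredients of [NR] listed above is needed, and neither is a holomorphic cell problem. We project onto $\mathcal L$ only once, for a trial state.

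The other tools are known. Modulating a periodic state and projecting it comes from [ABN]. Dirichlet cell problems and truncation of the modulus are standard in Ginzburg–Landau theory; see [AS, FK]. In that setting Kachmar [K] avoided the estimate of [FH] by a different argument. Truncating before projecting is reminiscent of Fonseca–Müller [FM]. The final compactness step is the usual $\Gamma$-convergence argument, applied to this problem in [DS].

## 3. Preliminaries

### The Landau Hamiltonian

Let $A=iD_1-D_2=\partial_1+i\partial_2+z$. Then $\mathcal L$ is the kernel of $A$ in $L^2$, and $A^*A=D^2-2$. We quote two classical facts [LL, B]:

- The operator $D^2$ has spectrum $\{2,6,10,\dots\}$, and its lowest eigenspace is $\mathcal L$.
- The orthogonal projection $\Pi$ onto $\mathcal L$ has integral kernel $\pi^{-1}e^{z\bar\zeta-|z|^2/2-|\zeta|^2/2}$, of modulus $\pi^{-1}e^{-|z-\zeta|^2/2}$.

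For $u\in\Sigma$, it follows that
$$
\|Du\|_2^2=\|Au\|_2^2+2\|u\|_2^2,\qquad \|u-\Pi u\|_2\le\tfrac12\|Au\|_2,\tag{3}
$$
$$
\|\Pi u\|_\infty\le2\|u\|_\infty,\qquad \||x|\Pi u\|_2\le\||x|u\|_2+C\|u\|_2.\tag{4}
$$
For the last inequality, the commutator of $\Pi$ with $|x|$ has kernel bounded by $\pi^{-1}|z-\zeta|e^{-|z-\zeta|^2/2}$, so it is bounded on $L^2$ by Young's inequality. Since $D\Pi u\in L^2$, we also have $\Pi u\in\Sigma$.

For real Lipschitz $\chi$, the product rule gives
$$
|A(\chi u)-\chi Au|=|D(\chi u)-\chi Du|=|\nabla\chi|\,|u|.\tag{5}
$$
The magnetic translations $T_au(x)=e^{ia^\perp\cdot x}u(x-a)$ commute with $D$ and $A$.

### Patterns

Squares are open, with sides parallel to the axes. We write $\langle\cdot\rangle_K$ for the mean over a square $K$, and $\langle\cdot\rangle$ for the mean of a periodic function.

A *pattern* is a locally Lipschitz function $W:\mathbb R^2\to\mathbb C$ such that $|W|$ and $|AW|$ are periodic under a common lattice and $\langle|W|^2\rangle=1$. We use two examples.

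*Tilings.* Let $w$ be Lipschitz and vanish outside a square $K$ of side $R$, with $\langle|w|^2\rangle_K=1$. Its tiling $W=\sum_{a\in R\mathbb Z^2}T_aw$ is a pattern. Indeed, the summands do not overlap, so $|W|$ and $|AW|$ are the periodic extensions of $|w|$ and $|Aw|$.

*A theta function.* The nonzero function
$$
\Theta=e^{-|z|^2/2+z^2/2}\sum_{n\in\mathbb Z}e^{-(z-n)^2}
=e^{-ix_1x_2}\sum_{n\in\mathbb Z}e^{2inx_2}e^{-(x_1-n)^2}
$$
satisfies $A\Theta=0$, and $|\Theta|$ has periods $(1,0)$ and $(0,\pi)$. So a multiple of $\Theta$ is a pattern.

Given a pattern $W$ and a real $f\in C_c^\infty(\mathbb R^2)$ with $\int f^2=1$, define the *modulated pattern*
$$
v_\ell(x)=\ell^{-1}f(x/\ell)W(x).
$$
If $P$ is bounded and periodic, then $P(\ell\,\cdot)\to\langle P\rangle$ weak-$*$ in $L^\infty$ as $\ell\to\infty$. Hence
$$
\begin{aligned}
\|v_\ell\|_2^2&\to1,&\qquad \|Av_\ell\|_2^2&\to\langle|AW|^2\rangle,\\
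\ell^2\|v_\ell\|_4^4&\to\langle|W|^4\rangle\int f^4,&\qquad
\ell^{-2}\||x|v_\ell\|_2^2&\to\int|x|^2f^2.
\end{aligned}\tag{6}
$$
In the second limit we used (5): the term containing $\nabla f$ has $L^2$ norm $O(1/\ell)$.

## 4. The cell problem and the proof of (a)

For $k>0$, a square $K$, and $v\in H^1(K)$, put
$$
J_k(v)=\big\langle k|Dv|^2-2k|v|^2+|v|^4\big\rangle_K
=\big\langle k|Dv|^2+(|v|^2-k)^2\big\rangle_K-k^2.\tag{7}
$$
Let $N(k,L)$ be the infimum of $J_k$ over $v\in H^1(K_L)$ with $\langle|v|^2\rangle_{K_L}=1$. The substitution $u=\sqrt\varrho\,v$ gives
$$
\frac2G\,\frac{L^{-2}E(L,\varrho)-\varrho}{\varrho^2}=N\Big(\frac1{G\varrho},L\Big).\tag{8}
$$
For $w\in H^1_0(K)$, identity (3) gives
$$
J_k(w)=\big\langle k|Aw|^2+|w|^4\big\rangle_K.\tag{9}
$$
Define
$$
b(k)=\inf\big\{J_k(w):K\text{ any square},\ w\in H^1_0(K),\ \langle|w|^2\rangle_K=1\big\}.
$$
By density, we may restrict to $w\in C_c^\infty(K)$. By (9), $b$ is nondecreasing, and Cauchy–Schwarz gives $b\ge1$. Applying the definition to $w/\sqrt m$ yields the *cell inequality*
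$$
b(k)\,m^2\le J_k(w)\qquad\text{if }w\in H^1_0(K)\text{ and }m:=\langle|w|^2\rangle_K\le1.\tag{10}
$$

**Lemma 1.** The function $b$ is bounded, and $\lim_{L\to\infty}N(k,L)=b(k)$ for every $k>0$.

*Proof.* Let $W$ be a pattern, and let $f\in C_c^\infty(K_1)$ be real with $\int f^2=1$. After normalization, $Lv_L=f(\cdot/L)W$ is admissible for both $b(k)$ and $N(k,L)$. Use (6), and then let $f\to\mathbf 1_{K_1}$ in $L^4$. This gives
$$
\max\Big\{b(k),\ \limsup_{L\to\infty}N(k,L)\Big\}\le\big\langle k|AW|^2+|W|^4\big\rangle.\tag{11}
$$
Taking $W$ to be a multiple of $\Theta$ shows that $b$ is bounded. Taking the infimum over tilings shows that $\limsup_LN(k,L)\le b(k)$.

Conversely, fix $k$ and choose $v$ admissible for $N(k,L)$ with $J_k(v)\le N(k,L)+1/L$. By (7) and the upper bound just proved, $\langle|Dv|^2\rangle_{K_L}$ and $\langle|v|^4\rangle_{K_L}$ stay bounded as $L\to\infty$. Put
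$$
\chi=\min\{1,\operatorname{dist}(\cdot,\partial K_L)\},\qquad S=\{x\in K_L:\chi(x)<1\}.
$$
Since $|S|\le4L$,
$$
\langle\mathbf 1_S|v|^2\rangle_{K_L}\le(4/L)^{1/2}\langle|v|^4\rangle_{K_L}^{1/2}\to0.
$$
Thus $w=\chi v\in H^1_0(K_L)$ satisfies $\langle|w|^2\rangle_{K_L}\to1$. Moreover $|w|\le|v|$ and $|Dw|\le|Dv|+\mathbf 1_S|v|$, so $J_k(w)\le J_k(v)+o(1)$. Now (10) gives $b(k)\le\liminf_LN(k,L)$. ∎

Together with (8), this proves part (a), with
$$
\beta=\lim_{k\to\infty}b(k)=\sup_{k>0}b(k).
$$

## 5. The lower bound

For $u\in\Sigma$ with $\|u\|_2=1$, write $\rho_u(x)=\ell^2|u(\ell x)|^2$. This is a probability density, with
$$
\int\rho_u^2=\ell^2\|u\|_4^4,\qquad\int|x|^2\rho_u=\ell^{-2}\||x|u\|_2^2.
$$
Since $G\ell^{-2}=(1-\Omega^2)\ell^2=\varepsilon$, identity (3) gives
$$
\mathcal F_\Omega(u):=\frac2\varepsilon\big(\mathcal E_\Omega[u]-1\big)
=\frac1\varepsilon\|Au\|_2^2+\int\rho_u^2+\frac1{\Omega^2}\int|x|^2\rho_u.\tag{12}
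$$

**Lemma 2.** Let $\ell_n\to\infty$, and let $u_n\in\Sigma$ satisfy $\|u_n\|_2=1$ and $\|Au_n\|_2\to0$. If $\rho_n=\ell_n^2|u_n(\ell_n\cdot)|^2$ converges weakly in $L^2$ to $\rho$, then
$$
\liminf_n\int\rho_n^2\ge\beta\int\rho^2.
$$

*Proof.* Fix a square $Q$ and $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$. On $K=\ell_nQ$, consider $w=|K|^{1/2}\chi(\cdot/\ell_n)u_n$. Then
$$
\langle|w|^2\rangle_K=\int\chi^2\rho_n\le1,\qquad
\langle|w|^4\rangle_K\le|Q|\int_Q\rho_n^2,
$$
and, by (5),
$$
\langle|Aw|^2\rangle_K^{1/2}\le\|Au_n\|_2+\ell_n^{-1}\|\nabla\chi\|_\infty\to0.
$$
For fixed $k$, the cell inequality (10) therefore gives
$$
b(k)\Big(\int\chi^2\rho\Big)^2\le|Q|\liminf_n\int_Q\rho_n^2.
$$
Let $k\to\infty$ and $\chi\nearrow\mathbf 1_Q$, and sum over the squares of a grid. By Fatou's lemma,
$$
\beta\sum_Q|Q|\,\langle\rho\rangle_Q^2\le\liminf_n\int\rho_n^2.
$$
As the mesh tends to zero, $\sum_Q\langle\rho\rangle_Q\mathbf 1_Q\to\rho$ in $L^2$, so the left side tends to $\beta\int\rho^2$. ∎

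## 6. The upper bound

The cost of projecting a modulated pattern onto $\mathcal L$ will be controlled by
$$
\eta(W)=\|W\|_\infty\,\langle|AW|^2\rangle^{1/2}.
$$
The next lemma is the step that replaces the elliptic estimates.

**Lemma 3.** There are patterns $W_k$ such that, as $k\to\infty$,
$$
\limsup\,\langle|W_k|^4\rangle\le\beta\qquad\text{and}\qquad\eta(W_k)\to0.
$$

*Proof.* For large $k$, choose a square $K$ and $w\in C_c^\infty(K)$ with $\langle|w|^2\rangle_K=1$ and $J_k(w)\le\beta+1/k$. Define the Lipschitz function
$$
\tilde w=w\,\min\{1,\sqrt k/|w|\}.
$$
On the open set $\{|w|^2>k\}$, write locally $w=re^{i\theta}$. There
$$
|D\tilde w|^2=k|\nabla\theta-x^\perp|^2\le|\nabla r|^2+r^2|\nabla\theta-x^\perp|^2=|Dw|^2,
$$
and $(|\tilde w|^2-k)^2=0$. On the complement, $\tilde w=w$ and $D\tilde w=Dw$ almost everywhere. The second expression in (7) therefore shows that
$$
J_k(\tilde w)\le J_k(w)\le\beta+1/k.
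$$
By (9), both $\langle|w|^4\rangle_K$ and $\langle|\tilde w|^4\rangle_K$ are at most $\beta+1/k$. Since $0\le|w|^2-|\tilde w|^2\le|w|^4/k$, the mean $m=\langle|\tilde w|^2\rangle_K$ satisfies $m\le1$ and $m\to1$.

Now use (9), and apply the cell inequality (10) with parameter $k/2$:
$$
\frac k2\langle|A\tilde w|^2\rangle_K=J_k(\tilde w)-J_{k/2}(\tilde w)\le\beta+\frac1k-b(k/2)\,m^2\longrightarrow0.
$$
Since $|\tilde w|^2\le k$, the tiling $W_k$ of $\tilde w/\sqrt m$ has the required properties. ∎

**Lemma 4.** If $\ell\to\infty$ as $\Omega\nearrow1$, then
$$
\limsup_{\Omega\nearrow1}\frac2\varepsilon\big(E^{\rm LLL}_\Omega-1\big)\le\mathcal T(\rho_*).
$$

*Proof.* Fix a real $f\in C_c^\infty(\mathbb R^2)$ with $\int f^2=1$, and a pattern $W$ with $\eta:=\eta(W)<2$. Let $v_\ell$ be the modulated pattern and put $q_\ell=v_\ell-\Pi v_\ell$. By (3) and (4),
$$
\|q_\ell\|_2\le\tfrac12\|Av_\ell\|_2,\qquad
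\|q_\ell\|_4^2\le\|q_\ell\|_\infty\|q_\ell\|_2\le\tfrac32\|v_\ell\|_\infty\|Av_\ell\|_2.
$$
Using (6) and $\|W\|_\infty\ge1$, we get
$$
\limsup\|q_\ell\|_2\le\eta/2,\qquad
\limsup\,\ell\|q_\ell\|_4^2\le\tfrac32\|f\|_\infty\,\eta.
$$
Also, (4) and (6) give $\limsup\ell^{-2}\||x|\Pi v_\ell\|_2^2\le\int|x|^2f^2$.

Insert $u=\Pi v_\ell/\|\Pi v_\ell\|_2\in\mathcal L\cap\Sigma$ into (12). The first term vanishes, and the triangle inequality gives
$$
\limsup\frac2\varepsilon\big(E^{\rm LLL}_\Omega-1\big)\le
\frac{\Big(\langle|W|^4\rangle^{1/4}\|f\|_4+\big(\tfrac32\|f\|_\infty\eta\big)^{1/2}\Big)^4}{(1-\eta/2)^4}
+\frac{\int|x|^2f^2}{(1-\eta/2)^2}.
$$
The left side depends on neither $W$ nor $f$. Take $W=W_k$ and let $k\to\infty$. By Lemma 3, the left side is at most $\mathcal T(f^2)$. Finally, let $f$ run through normalized mollifications of the continuous, compactly supported function $\sqrt{\rho_*}$. Then $\mathcal T(f^2)\to\mathcal T(\rho_*)$. ∎

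## 7. Proof of (b) and (c)

Let $u_\Omega$ be as in (c). Such a family exists by the definition of the infimum. Since $E^{\rm GP}_\Omega\le E^{\rm LLL}_\Omega$, Lemma 4 gives, in both cases,
$$
\limsup\mathcal F_\Omega(u_\Omega)\le\mathcal T(\rho_*).
$$
So the three nonnegative terms in (12) are bounded. In particular $\|Au_\Omega\|_2\to0$: this norm is zero in the LLL case and is $O(\sqrt\varepsilon)$ in the GP case.

Take any sequence $\Omega_n\nearrow1$ and write $\rho_n=\rho_{u_{\Omega_n}}$. Along a subsequence, $\rho_n\rightharpoonup\rho\ge0$ weakly in $L^2$. The bound on the second moment gives
$$
\int_{|x|>R}\rho_n\le C/R^2.\tag{13}
$$
Testing against $\mathbf 1_{\{|x|<R\}}$ and $|x|^2\mathbf 1_{\{|x|<R\}}$, and letting $R\to\infty$, we find
$$
\int\rho=1,\qquad\int|x|^2\rho\le\liminf_n\int|x|^2\rho_n.
$$
With Lemma 2, this yields
$$
\mathcal T(\rho)\le\liminf_n\mathcal F_{\Omega_n}(u_{\Omega_n})\le\limsup_n\mathcal F_{\Omega_n}(u_{\Omega_n})\le\mathcal T(\rho_*).
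$$
By (2), $\rho=\rho_*$ and equality holds throughout. The sequence $\Omega_n$ was arbitrary, so
$$
\frac2\varepsilon\big(E^\#_\Omega-1\big)\to\mathcal T(\rho_*),\qquad
\rho_{u_\Omega}\rightharpoonup\rho_*\ \text{ in }L^2.
$$
The first limit is (b), because $E^{\rm TF}_\Omega=\varepsilon\mathcal T(\rho_*)/(2\Omega)$. The second is (c) for $\varphi\in L^2$, and (13) extends it to $\varphi\in L^\infty$. This completes the proof of the theorem. ∎

## Appendix. The periodic formula for the constant

Nguyen and Rougerie also express $\beta$ as a limit over magnetic tori. The proof above does not use this formula. We derive it here to show that the theorem holds with either definition.

**Proposition.** For $L^2\in2\pi\mathbb N$, let $\beta_L$ be the infimum of $\langle|U|^4\rangle$ over patterns $U$ with $AU=0$ and $T_aU=U$ for all $a\in L\mathbb Z^2$. Then $\beta_L\ge\beta$, and $\beta_L\to\beta$ as $L\to\infty$.

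*Proof.* The inequality follows from (11).

For the converse, fix $k$ and a real $f\in C_c^\infty(K_1)$ with $\int f^2=1$. Normalize $f(\cdot/L)W_k$ on $K_L$, and let $V$ be its tiling. By (6), as $L\to\infty$,
$$
\langle|V|^4\rangle\to\langle|W_k|^4\rangle\int f^4,\qquad
\limsup\eta(V)\le\|f\|_\infty\,\eta(W_k).\tag{14}
$$
Since $L^2\in2\pi\mathbb N$, we have $T_aT_{a'}=T_{a+a'}$ on $L\mathbb Z^2$, and hence $T_aV=V$.

Define $U=\Pi V$ by the integral kernel. Then $AU=0$ and $\|U\|_\infty\le2\|V\|_\infty$. The operator $\Pi$ commutes with $T_a$ on $L^2$, and hence on bounded functions by dominated convergence. So $T_aU=U$, and $|V-U|$ is periodic.

Keep $L$ fixed and let $v_\ell=\ell^{-1}f(\cdot/\ell)V$. Since $f$ is Lipschitz, the Gaussian kernel bound gives
$$
\|\Pi v_\ell-\ell^{-1}f(\cdot/\ell)U\|_\infty=O(\ell^{-2}).
$$
Taking $L^2$ norms on $K_\ell$ and using (3), we obtain
$$
\|\ell^{-1}f(\cdot/\ell)(V-U)\|_2\le\tfrac12\|Av_\ell\|_2+O(1/\ell).
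$$
Letting $\ell\to\infty$ gives $\langle|V-U|^2\rangle\le\frac14\langle|AV|^2\rangle$. Therefore
$$
\langle|V-U|^2\rangle\le\tfrac14\eta(V)^2,\qquad
\langle|V-U|^4\rangle\le\tfrac94\eta(V)^2.
$$
For large $k$ and $L$, the function $U$ is thus nonzero, and its normalization is a competitor for $\beta_L$. Let $L\to\infty$ using (14), then $k\to\infty$ using Lemma 3, and finally $\int f^4\to1$. This gives $\limsup\beta_L\le\beta$. ∎
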